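\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\real}{\mathbf{R}}
\newcommand{\integer}{\mathbf{Z}}
\newcommand{\nat}{\mathbf{N}}
\newcommand{\torus}{\mathbf{T}}
\newcommand{\mc}[1]{{\mathcal #1}}

\title{\bf A direct construction of the\\ boundary driven Brownian gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The boundary driven Brownian gas describes independent Brownian
  particles on an interval that exchanges particles with a reservoir
  at each end. Bertini and Posta showed, through a limit of sticky
  Brownian motions, that it can be realized as a Markov process with
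  continuous paths. We give a short proof of their theorem with no
  approximating system. The trajectories of the incoming particles
  form a Poisson process whose intensity is a weighted mean of the
  excursions of one stationary Brownian motion on the circle. Time
  reversal identifies the transition function, and Doob's maximal
  inequality gives the continuity of the paths.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A particle system can be kept out of equilibrium by connecting it to
two reservoirs at different densities. On a lattice, it suffices to
create and remove particles at the boundary sites. For Brownian
particles this recipe fails, since a particle created at an absorbing
boundary is removed at once, and the reservoirs must work at an
infinite rate. Bertini and Posta \cite{BP} gave a meaning to this
picture for independent particles on $(0,1)$. They wrote down a
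transition function on a space of tempered configurations and proved
that, from every initial configuration, it is realized by a Markov
process with continuous paths \cite[Theorem~2.3]{BP}.

The state space is not Polish and the semigroup is not Feller, so the
usual regularity criteria are not directly available. In \cite{BP} the
process is obtained as a limit of $n$ sticky Brownian motions. This
requires estimates on their resolvent, a tightness criterion for
non-metrizable spaces, and a regularization of the semigroup to
identify the limit.

Our purpose is to prove the same theorem directly. We cut a stationary
Brownian motion on the circle $\real/\integer$ at its visits to $0$.
Each piece is a possible trajectory of a particle that enters and then
leaves $(0,1)$. We weight it by the parameter of the reservoir from
which it comes, and let $\nu$ be the mean measure of the weighted
pieces. The incoming particles are a Poisson process with intensity
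$\nu$. Since at most one piece is in progress at any given time, an
integral against $\nu$ reduces to an expectation for a single Brownian
motion. One such identity yields the Markov property of the gas and
its transition function. For the continuity, we observe that
$\sin(\pi x)$ is an eigenfunction for the absorbed motion and that the
reservoirs can only add particles. Doob's inequality then shows both
that few particles move far from the boundary and that the weighted
mass of the gas stays bounded, which is all that is needed.

The proof uses no result of \cite{BP}, no excursion theory, and no
formula for heat kernels or hitting times. The Chapman--Kolmogorov
equation, verified separately in \cite{BP}, comes out as a
consequence. We do not reprove the convergence of the sticky system,
which has its own interest.

Several ingredients have precedents. The closest is
\cite[Section~3.1]{BP}, where the gas is represented by a Poisson
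process of excursions. There the intensity is defined by limits of
conditioned laws and identified by the method of images, and the
regularity of the resulting sum is not examined. Doob's inequality is
applied to the weighted mass of the sticky system in
\cite[Lemma~4.4]{BP}. Poisson sums of paths with random times of birth
and death are a standard description of immigration, see \cite{LS,Li},
and $\nu$ is a measure of the kind constructed in general by Kuznetsov
\cite{Ku}. The idea of obtaining an excursion law as the mean measure
of the excursions of a stationary process is developed by Pitman
\cite{Pi}. Pathwise constructions of infinitely many independent
particles without reservoirs are given in \cite{KLR1,KLR2}. Finally,
duality, extensions to other domains, and a lattice approximation of
the present model are studied in \cite{CFGR}.

\section{Setting and main result}
\label{sec:set}

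We follow the notation of \cite{BP}. Let $C_K$ be the space of
continuous functions with compact support in $(0,1)$, let $C_K^+$ be
its nonnegative elements, and let $C_0$ be its uniform closure. These
functions are set equal to zero at the endpoints. With $m(x):=x(1-x)$,
the state space $\Omega$ consists of the finite or countable sums
$\omega=\sum_k\delta_{x_k}$, $x_k\in(0,1)$, such that
$\omega(m)<+\infty$. Sums and products over $x\in\omega$ take
multiplicities into account. The topology of $\Omega$ is generated by
the maps $\omega\mapsto\omega(m\phi)$, $\phi\in C_0$, and
$C(\real_+,\Omega)$ has the compact-open topology. Both spaces carry
their Borel $\sigma$-algebras. By Lemma~\ref{lem:borel}, these are
generated respectively by the maps $\omega(\psi)$ and
$\omega(t)(\psi)$, with $\psi\in C_K^+$ and $t\ge0$.

Let $\Prob_x^0$ be the law of a Brownian motion $X$ started at
$x\in[0,1]$ and absorbed at the endpoints, let
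$p_t^0f(x):=\E_x^0[f(X(t))]$, and let $\tau_i$ be the hitting time of
$i\in\{0,1\}$. In place of $m$ it is convenient to use
$h(x):=\sin(\pi x)$. With $\kappa:=\pi^2/2$ we have
\begin{equation}
  \label{eq:h}
  m\le h\le 2\pi m,
  \qquad\qquad
  p_t^0h=e^{-\kappa t}h ,
\end{equation}
where the identity follows from It\^o's formula, as $h''/2=-\kappa h$
and $h(0)=h(1)=0$.

Fix the parameters $\lambda=(\lambda_0,\lambda_1)\in[0,+\infty)^2$ of
the reservoirs and consider the finite measures on $(0,1)$
\begin{equation}
  \label{eq:mu}
  \mu_t(dx):=\big[\lambda_0\Prob_x^0(\tau_0\le t)
  +\lambda_1\Prob_x^0(\tau_1\le t)\big]\,dx,
  \qquad t\ge0 .
\end{equation}
Given $\omega\in\Omega$, run independent absorbed Brownian motions
from its points for a time $t$, discard those that have been absorbed,
and add an independent Poisson process with intensity $\mu_t$. The law
of the resulting configuration is denoted by $P_t(\omega,\cdot)$. By
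\eqref{eq:h},
\begin{equation}
  \label{eq:mean}
  \int P_t(\omega,d\eta)\,\eta(h)=e^{-\kappa t}\omega(h)+\mu_t(h)<+\infty,
\end{equation}
so $P_t(\omega,\cdot)$ is a probability on $\Omega$. Moreover
$P_0(\omega,\cdot)=\delta_\omega$.

\begin{teo}[Bertini and Posta]
  \label{t:main}
  For every $\lambda\in[0,+\infty)^2$, the kernels $P_t$, $t\ge0$,
  form a transition function on $\Omega$, and this is the transition
  function of a Markov family $\{\mathbb P_\omega\}_{\omega\in\Omega}$
  on $C(\real_+,\Omega)$.
\end{teo}

The proof is given in the next section. We shall use the following
facts on Poisson processes \cite[Chapters~3 and~5]{LP}. Every
$\sigma$-finite measure $\nu$ is the intensity of a Poisson process
$\xi$. The image of a restriction of $\xi$ under a measurable map is a
Poisson process, whose intensity is the image of the restriction of
$\nu$. For measurable $\Phi$ with values in $[0,1]$,
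\begin{equation}
  \label{eq:poi}
  \E\prod_{w\in\xi}\Phi(w)=e^{-\nu[1-\Phi]},
\end{equation}
where $\nu[\,\cdot\,]$ denotes the integral against $\nu$. In
particular, if $\psi\in C_K^+$ and $u:=e^{-\psi}$,
\begin{equation}
  \label{eq:lap}
  \int P_t(\omega,d\eta)\,e^{-\eta(\psi)}
  =e^{-\mu_t(1-u)}\prod_{x\in\omega}p_t^0u(x).
\end{equation}
This formula implies that $P_t(\omega,A)$ is measurable in
$(t,\omega)$, see Lemma~\ref{lem:ker}.

\section{Construction from a Brownian motion on the circle}
\label{sec:con}

We glue the endpoints of $[0,1]$ to obtain the circle
$\torus=\real/\integer$, and regard a particle sitting at
$0\in\torus$ as being outside the system. The whole history of a
particle is then an element of $W:=C(\real_+,\torus)$. We write $X$
for the coordinate process on $W$, $\mc G_s$ for the $\sigma$-algebra
generated by $X(r)$, $r\le s$, and $o$ for the path identically equal
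to $0$. We view $\Prob_x^0$ also as a probability on $W$, and a
function on $[0,1]$ with equal values at the endpoints as a function
on $\torus$. Note that $p_t^0f(0)=f(0)$.

\subsection{Intensity of the incoming particles}

Let $B$ be a Brownian motion on $\real$ with $B(0)$ uniformly
distributed on $(0,1)$. Let $\mc I$ be the countable family of the
time intervals $I=(a,b)$ such that $B$ is an integer at $a$ and at $b$
but nowhere in between. To each $I=(a,b)\in\mc I$ we attach a path
$w_I\in W$ and a weight $\lambda_I$ by
\begin{equation*}
  w_I(t):=
  \begin{cases}
    B(t) \bmod 1 & \text{if } t\in I,\\
    0 & \text{if } t\notin I,
  \end{cases}
  \qquad
  \lambda_I:=
  \begin{cases}
    \lambda_0 & \text{if } B>B(a) \text{ on } I,\\
    \lambda_1 & \text{if } B<B(a) \text{ on } I.
  \end{cases}
\end{equation*}
Thus $\lambda_I=\lambda_i$ when $w_I$ enters $(0,1)$ from the endpoint
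$i$. Define a measure $\nu$ on $W$ by
\begin{equation}
  \label{eq:nu}
  \nu[\Phi]:=\E\sum_{I\in\mc I}\lambda_I\,\Phi(w_I),
  \qquad \Phi\ge0 \text{ measurable}.
\end{equation}
The sum is measurable, as one sees by enumerating the rationals and
labelling each $I$ by the first one it contains. The intervals are
disjoint, so $\nu(X(t)\neq0)\le\lambda_0\vee\lambda_1$ for each $t$.
Since every $w_I$ is nonzero at some rational time, $\nu$ is
$\sigma$-finite. Also, $X(0)=0$ $\nu$-a.e. The only other property of
$\nu$ that we need is the following.

\begin{lemma}
  \label{lem:nu}
  Let $s,t\ge0$, let $G\ge0$ be bounded and $\mc G_s$-measurable, and
  let $f\ge0$ be a bounded Borel function on $\torus$ with $f(0)=0$.
  Then
  \begin{equation}
    \label{eq:key}
    \nu\big[G\,f(X(s+t))\big]
    =\nu\big[G\,p_t^0f(X(s))\big]+G(o)\,\mu_t(f).
  \end{equation}
\end{lemma}

\begin{proof}
  We write the left hand side as in \eqref{eq:nu} and split the sum
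  according to whether $s\in I$ or not.

  At most one $I$ contains $s$. Its existence, its weight, and the
  restriction of $w_I$ to $[0,s]$ are a.s.\ determined by $B$ up to
  time $s$. After time $s$, the path $w_I$ follows $B$ modulo $1$
  until $B$ hits an integer, and then stays at $0$. By the Markov
  property of $B$ at time $s$,
  \begin{equation*}
    \E\sum_{I\ni s}\lambda_I\,G(w_I)\,f(w_I(s+t))
    =\E\sum_{I\ni s}\lambda_I\,G(w_I)\,p_t^0f(w_I(s)).
  \end{equation*}
  Since $p_t^0f(0)=0$, this equals $\nu[G\,p_t^0f(X(s))]$.

  An interval $I$ that does not contain $s$ contributes only if it
  contains $s+t$. In that case $w_I$ vanishes on $[0,s]$, whence
  $G(w_I)=G(o)$. Consider the reversed path
  \begin{equation*}
    \widehat B(r):=B(s+t-r)-\lfloor B(s+t)\rfloor,
    \qquad r\in[0,t].
  \end{equation*}
  Conditionally on the increments of $B$, the point $\widehat B(0)$ is
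  a fixed translate of $B(0)$ modulo $1$, so it is uniform. Hence
  $\widehat B$ is again a Brownian motion with uniform starting point
  in $(0,1)$. Almost surely, an interval containing $s+t$ but not $s$
  exists if and only if $\widehat B$ leaves $(0,1)$ by time $t$, and
  its weight is $\lambda_i$ when the first exit is at $i$. Therefore
  \begin{equation*}
    \begin{split}
      &\E\sum_{I\not\ni s}\lambda_I\,G(w_I)\,f(w_I(s+t))\\
      &\qquad=G(o)\int_0^1\!dx\,f(x)
      \big[\lambda_0\Prob_x^0(\tau_0\le t)
      +\lambda_1\Prob_x^0(\tau_1\le t)\big]
      =G(o)\,\mu_t(f),
    \end{split}
  \end{equation*}
  which completes the proof.
\end{proof}

\subsection{Identification of the transition function}

Fix $\omega\in\Omega$. Let $N$ be the countable family of paths
consisting of one path with law $\Prob_x^0$ for each $x\in\omega$ and
of the points of a Poisson process on $W$ with intensity $\nu$, all
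these being independent. We denote by $\Prob$ the underlying
probability and define the gas by
\begin{equation}
  \label{eq:zeta}
  \zeta(t):=\sum_{w\in N\colon w(t)\neq0}\delta_{w(t)},
  \qquad t\ge0 .
\end{equation}
For $s=0$ and $G=1$, identity \eqref{eq:key} reads
$\nu[f(X(t))]=\mu_t(f)$. The incoming particles present at time $t$
thus form a Poisson process with intensity $\mu_t$, and $\zeta(t)$ has
law $P_t(\omega,\cdot)$. In particular, for each fixed $t$ we have
$\zeta(t)\in\Omega$ a.s. Let $\mc F_s$ be the $\sigma$-algebra
generated by $\zeta(r)(\psi)$, with $r\le s$ and $\psi\in C_K^+$.

\begin{pro}
  \label{pro:markov}
  For all $s,t\ge0$ and every Borel set $A\subset\Omega$,
  \begin{equation}
    \label{eq:markov}
    \Prob\big(\zeta(s+t)\in A\,\big|\,\mc F_s\big)=P_t(\zeta(s),A)
    \qquad\text{a.s.}
  \end{equation}
\end{pro}

\begin{proof}
  By independence and \eqref{eq:poi}, for measurable
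  $\Phi\colon W\to[0,1]$,
  \begin{equation}
    \label{eq:gen}
    \E\prod_{w\in N}\Phi(w)
    =e^{-\nu[1-\Phi]}\prod_{x\in\omega}\E_x^0[\Phi].
  \end{equation}
  Take $s_1,\dots,s_n\in[0,s]$ and
  $\psi,\psi_1,\dots,\psi_n\in C_K^+$. Set $u:=e^{-\psi}$ and
  \begin{equation*}
    G:=e^{-\sum_j\psi_j(X(s_j))},
    \qquad
    H:=\prod_{w\in N}G(w)=e^{-\sum_j\zeta(s_j)(\psi_j)} .
  \end{equation*}
  We compare \eqref{eq:gen} for $\Phi:=G\,u(X(s+t))$ and for
  $\Phi':=G\,p_t^0u(X(s))$. The Markov property of the absorbed motion
  gives $\E_x^0[\Phi]=\E_x^0[\Phi']$. Applying \eqref{eq:key} with
  $f=1-u$, noting that $G(o)=1$, and adding $\nu[1-G]$ to both sides,
  we get
  \begin{equation*}
    \nu[1-\Phi]=\nu[1-\Phi']+\mu_t(1-u).
  \end{equation*}
  Hence, by \eqref{eq:gen} and then \eqref{eq:lap},
  \begin{equation*}
    \begin{split}
      \E\big[H\,e^{-\zeta(s+t)(\psi)}\big]
      &=\E\Big[H\,e^{-\mu_t(1-u)}\prod_{x\in\zeta(s)}p_t^0u(x)\Big]\\
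      &=\E\Big[H\int P_t(\zeta(s),d\eta)\,e^{-\eta(\psi)}\Big].
    \end{split}
  \end{equation*}
  The variables $H$ generate $\mc F_s$, and the functions
  $\eta\mapsto e^{-\eta(\psi)}$ generate the Borel $\sigma$-algebra of
  $\Omega$. Both classes contain $1$ and are closed under products, so
  \eqref{eq:markov} follows from the functional monotone class
  theorem.
\end{proof}

\subsection{Continuity of the paths}

We need Doob's inequality for a possibly infinite measure and for
paths that are only lower semicontinuous. The usual argument covers
this case, and we recall it.

\begin{lemma}
  \label{lem:doob}
  Let $\rho$ be a measure on a space with a filtration
  $(\mc H_t)_{t\in[0,T]}$, and let $Z$ be an adapted
  $[0,+\infty]$-valued process with lower semicontinuous paths.
  Suppose that, for some $c>0$, we have
  $\rho[\ind_AZ(t)]\le c\,\rho[\ind_AZ(T)]$ whenever $t\le T$ and
  $A\in\mc H_t$. Then
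  \begin{equation*}
    \rho\Big(\sup_{t\le T}Z(t)>\ell\Big)\le\frac c\ell\,\rho[Z(T)],
    \qquad \ell>0 .
  \end{equation*}
\end{lemma}

\begin{proof}
  Given $t_1<\dots<t_n$ in $[0,T]$, let $A_j$ be the event that $t_j$
  is the first of these times at which $Z>\ell$. Then
  $\ell\rho(A_j)\le\rho[\ind_{A_j}Z(t_j)]\le c\,\rho[\ind_{A_j}Z(T)]$.
  Sum over $j$ and let the set of times increase to the rationals of
  $[0,T]$. This suffices because $\{t\colon Z(t)>\ell\}$ is open in
  $[0,T]$, so it contains a rational unless it is empty.
\end{proof}

\begin{pro}
  \label{pro:bounds}
  For each $T>0$ and $\varepsilon>0$, the following hold almost
  surely.
  \begin{itemize}
  \item[(i)] Only finitely many $w\in N$ satisfy
    $\sup_{t\le T}h(w(t))>\varepsilon$.
  \item[(ii)] $\sup_{t\le T}\zeta(t)(h)<+\infty$.
  \end{itemize}
\end{pro}

\begin{proof}
  Set $c:=e^{\kappa T}$ and $M:=\E[\zeta(T)(h)]$, which is finite by
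  \eqref{eq:mean}.

  For (i), let $\rho:=\nu+\sum_{x\in\omega}\Prob_x^0$ be the mean
  measure of $N$, so that $\rho[h(X(T))]=M$. Let $t\le T$ and
  $A\in\mc G_t$. By \eqref{eq:key}, the Markov property under
  $\Prob_x^0$, and \eqref{eq:h},
  \begin{equation*}
    \rho\big[\ind_A\,h(X(T))\big]
    \ge\rho\big[\ind_A\,p_{T-t}^0h(X(t))\big]
    \ge c^{-1}\rho\big[\ind_A\,h(X(t))\big].
  \end{equation*}
  By Lemma~\ref{lem:doob} with $Z(t)=h(X(t))$, the expected number of
  paths in (i) is at most $cM/\varepsilon$.

  For (ii), let $Z(t):=\zeta(t)(h)=\sum_{w\in N}h(w(t))$. As a sum of
  nonnegative continuous functions, $Z$ is lower semicontinuous. By
  \eqref{eq:markov} and \eqref{eq:mean},
  $\E[Z(T)\,|\,\mc F_t]\ge c^{-1}Z(t)$. Lemma~\ref{lem:doob} with
  $\rho=\Prob$ gives $\Prob(\sup_{t\le T}Z(t)>\ell)\le cM/\ell$, and
  we let $\ell\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
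  Consider the event, of probability one, on which (i) and (ii) hold
  for all positive integers $T$ and $1/\varepsilon$. On this event
  $\zeta(t)\in\Omega$ for all $t\ge0$, by (ii) and $m\le h$. If
  $\phi\in C_K$, then $h$ is bounded away from zero on the support of
  $\phi$. By (i), on each interval $[0,T]$ the map
  $t\mapsto\zeta(t)(m\phi)$ is then a finite sum of continuous
  functions. If $\phi\in C_0$, choose $\phi_n\in C_K$ converging
  uniformly to $\phi$. By (ii),
  \begin{equation*}
    \sup_{t\le T}\big|\zeta(t)(m\phi)-\zeta(t)(m\phi_n)\big|
    \le\|\phi-\phi_n\|_\infty\,\sup_{t\le T}\zeta(t)(h)\longrightarrow0 .
  \end{equation*}
  Thus, on the same event, $t\mapsto\zeta(t)(m\phi)$ is continuous for
  every $\phi\in C_0$. This means that $\zeta\in C(\real_+,\Omega)$.

  Redefine $\zeta\equiv\omega$ outside this event. By
  Lemma~\ref{lem:borel}, $\zeta$ is a random element of
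  $C(\real_+,\Omega)$, and we let $\mathbb P_\omega$ be its law. Under
  $\mathbb P_\omega$ the canonical process starts at $\omega$ and
  satisfies \eqref{eq:markov}. Taking expectations in
  \eqref{eq:markov} we obtain, for every $\omega\in\Omega$, the
  Chapman--Kolmogorov equation
  \begin{equation*}
    P_{s+t}(\omega,A)=\int P_s(\omega,d\eta)\,P_t(\eta,A).
  \end{equation*}
  Finally, if $\Gamma$ is a cylinder set then
  $\mathbb P_\omega(\Gamma)$ is an iterated integral of the kernels
  $P_t$, hence a Borel function of $\omega$. By Lemma~\ref{lem:borel}
  and the monotone class theorem, the same is true for every Borel set
  $\Gamma\subset C(\real_+,\Omega)$.
\end{proof}

\appendix

\section{Measurability complements}
\label{sec:app}

We check here the two measurability statements used above. As in
\cite[Appendix~A]{BP}, the first is reduced to sets on which
$\omega(m)$ is bounded.

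\begin{lemma}
  \label{lem:borel}
  The Borel $\sigma$-algebra of $\Omega$ is generated by the maps
  $\omega\mapsto\omega(\psi)$, $\psi\in C_K^+$. That of
  $C(\real_+,\Omega)$ is generated by the maps
  $\omega\mapsto\omega(t)(\psi)$, $t\ge0$, $\psi\in C_K^+$.
\end{lemma}

\begin{proof}
  These maps are continuous because $\psi/m\in C_0$. We must show that
  open sets belong to the $\sigma$-algebras they generate.

  Fix $T\ge0$. The compact-open topology of $E:=C([0,T],\Omega)$ is
  generated by the maps $F_\phi\colon E\to C[0,T]$,
  $F_\phi(\omega):=\omega(\cdot)(m\phi)$, $\phi\in C_0$. Call
  \emph{basic} a finite intersection of sets $F_\phi^{-1}(V)$ with $V$
  open. The Borel sets of $C[0,T]$ are generated by the evaluations,
  and $\omega(t)(m\phi)$ is a pointwise limit of differences of maps
  $\omega(t)(\psi)$. Hence basic sets belong to the $\sigma$-algebra
  generated by the latter maps.

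  The functional $\phi\mapsto\omega(t)(m\phi)$ on $C_0$ has norm
  $\omega(t)(m)$. By the uniform boundedness principle, $E$ is thus
  the union of the sets
  $E_\ell:=\{\sup_{t\le T}\omega(t)(m)\le\ell\}$, $\ell\in\nat$. On
  $E_\ell$ we have
  $\|F_\phi-F_{\phi'}\|_\infty\le\ell\|\phi-\phi'\|_\infty$, so a
  countable dense set of $\phi$ generates its topology, which
  therefore has a countable base. If $U\subset E$ is open, then by
  Lindel\"of's theorem each $U\cap E_\ell$ is covered by countably
  many basic subsets of $U$. So $U$ is a countable union of basic
  sets.

  The case $T=0$ is the statement for $\Omega$. The statement for
  $C(\real_+,\Omega)$ follows because each of its open sets is a
  union, over $T\in\nat$, of inverse images under restriction of open
  subsets of $C([0,T],\Omega)$.
\end{proof}

\begin{lemma}
  \label{lem:ker}
  For every Borel set $A\subset\Omega$, the map
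  $(t,\omega)\mapsto P_t(\omega,A)$ is jointly measurable.
\end{lemma}

\begin{proof}
  By monotone approximation, $\omega\mapsto\omega(U)$ is Borel for
  open $U\subset(0,1)$. Since each $\omega$ is finite on compact sets,
  the monotone class theorem shows that
  $(t,\omega)\mapsto\int\omega(dx)\,g(t,x)$ is measurable for every
  Borel $g\ge0$. With $g(t,x)=-\log p_t^0u(x)$ we see that the right
  hand side of \eqref{eq:lap} is jointly measurable. The claim follows
  from Lemma~\ref{lem:borel} and the functional monotone class
  theorem.
\end{proof}

\end{document}
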